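\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-extremals for Radon-like transforms]{Quasi-extremals for Radon-like transforms of arbitrary dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a smooth Radon-like transform, of any dimension and codimension. Suppose that $(1/p,1/q)$ lies in the closure of its type set, with $1<p\le 2\le q<\infty$ and $p<q$. We prove that every quasi-extremal pair of sets for $T$ is comparable to a pair of boxes, where a box is the image of a cube under a polynomial automorphism of bounded degree. The comparison loses a fixed power of the constant of quasi-extremality and an arbitrarily small power of the measure of the incidence set. The second loss cannot be removed. Inverse theorems of this kind were known for the paraboloid, the sphere, and certain averages on curves.
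\end{abstract}

\maketitle

\section{Introduction}

Let $Q^m=[-1,1]^m$ and $Q=Q^n$. For $j=1,2$, let $\pi_j$ be a $C^\infty$ submersion from a neighborhood of $Q$ to $\R^{n_j}$, $n_j\geq 1$. We define an operator $T$ by
\[
\langle Tf,g\rangle=\int_{\frac12Q}f(\pi_1(u))\,g(\pi_2(u))\,du,
\]
and write $\cT(E,F)=\langle T\chi_E,\chi_F\rangle$. This is the double fibration form of a Radon-like transform. Locally, and up to a positive density, it covers all averages over smooth families of submanifolds whose adjoints are operators of the same kind.

Throughout the article,
\begin{equation}\label{range}
1<p\le2\le q<\infty,\qquad p<q,\qquad c_1:=\frac1p,\qquad c_2:=1-\frac1q.
\end{equation}
Thus $\frac12\le c_j<1$ and $c_1+c_2>1$. Our only other assumption is that for every $\theta>0$,
\begin{equation}\label{H}
|\Omega|^{1+\theta}\le C_\theta|\pi_1(\Omega)|^{c_1}|\pi_2(\Omega)|^{c_2}\quad\text{for all compact }\Omega\subset Q.
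\end{equation}
With $\theta=0$, this is the restricted weak type $(p,q)$ inequality for the operator defined by integration over $Q$. Because $|\Omega|\lesssim|\pi_j(\Omega)|\lesssim1$, condition \eqref{H} holds on the closure of the type set of that operator. In particular, we do not need to know an endpoint estimate.

Let $0<\eps\le1$. A pair $(E,F)$ of Borel sets of finite positive measure is \emph{$\eps$-quasi-extremal} if
\[
\cT(E,F)\ge\eps|E|^{c_1}|F|^{c_2}.
\]
A pair of nonzero functions $f,g\ge0$ is $\eps$-quasi-extremal if $\langle Tf,g\rangle\ge\eps\|f\|_p\|g\|_{q'}$, both norms being finite. Such pairs were described by Christ \cite{QEx} for the paraboloid and by Stovall \cite{St} for the sphere. In both cases they are comparable to sets defined by a few polynomial inequalities. We will show that this is a general fact, which requires no symmetry, algebraicity or nondegeneracy of $T$.

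\subsection*{Notation}
We write $|\cdot|$ for Lebesgue measure and $Z(P)$ for the real zero set of a polynomial $P$. The statement $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the operator, the exponents and any parameters already fixed, but not on the sets under study. The norm $\|\rho\|_{C^k}$ is the largest supremum over $Q$ of the absolute value of a derivative of order at most $k$ of a component of $\rho$. Components are indicated by superscripts, and $x=(x',x^m)$ for $x\in\R^m$.

\section{Statement of Results}

A \emph{chart of degree at most $N$} is a bijection $\Psi:\R^m\to\R^m$ such that $\Psi$ and $\Psi^{-1}$ are polynomial maps of degree at most $N$. A \emph{box of degree at most $N$} is a set
\[
\Psi(Q^m)=\{x\in\R^m:|P_i(x)|\le1,\ 1\le i\le m\},\qquad (P_1,\dots,P_m)=\Psi^{-1}.
\]
No bound is placed on the coefficients. For example, the sets
\[
\{x:|x^i|\le r_i\text{ for }i<m,\ \ |x^m-|x'|^2|\le r_m\},
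\]
from which the quasi-extremals for the paraboloid are built, are boxes of degree two.

In the following statements we assume \eqref{range} and \eqref{H}. The constant $A$ depends only on $n,p,q$. The number $\eta>0$ is arbitrary. The degree $N$ depends only on $n,p,q,\eta$, while $C$ may also depend on $\pi_1,\pi_2$.

\begin{thm}\label{main}
Let $(E,F)$ be $\eps$-quasi-extremal, and let $\delta=\cT(E,F)$. There exist boxes $\tilde E,\tilde F$ of degree at most $N$ such that
\[
\cT(E\cap\tilde E,F\cap\tilde F)\ge C^{-1}\eps^A\delta^\eta\,\cT(E,F)
\]
and
\[
|\tilde E|\le C\eps^{-A}\delta^{-\eta}|E|,\qquad|\tilde F|\le C\eps^{-A}\delta^{-\eta}|F|.
\]
\end{thm}

The boxes may instead be taken smaller than the given sets.

\begin{thm}\label{small}
Let $(E,F)$ be $\eps$-quasi-extremal, and let $\delta=\cT(E,F)$. There exist boxes $\tilde E,\tilde F$ of degree at most $N$ such that $|\tilde E|\le|E|$, $|\tilde F|\le|F|$, and
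\[
\cT(E\cap\tilde E,F\cap\tilde F)\ge C^{-1}\eps^A\delta^\eta\,\cT(E,F).
\]
\end{thm}

In particular, $(\tilde E,\tilde F)$ is itself $C^{-1}\eps^A\delta^\eta$-quasi-extremal. Neither theorem holds with $\eta=0$, even for convolution with an analytic convex curve; see \S\ref{sec:basic}. There is also a version for functions.

\begin{thm}\label{fns}
Let $(f,g)$ be an $\eps$-quasi-extremal pair of non-negative functions. There exist sets $E,F$ and numbers $s,t>0$ with $s\chi_E\le f$ and $t\chi_F\le g$, and boxes $\tilde E,\tilde F$ of degree at most $N$ with $|\tilde E|\le|E|$ and $|\tilde F|\le|F|$, such that
\[
st\,\cT(E\cap\tilde E,F\cap\tilde F)\ge C^{-1}\eps^A\,\cT(E,F)^\eta\,\|f\|_p\|g\|_{q'}>0.
\]
\end{thm}

Finally, the $L^p\to L^q$ inequality improves by a power for sets which do not concentrate in boxes. Let $\Delta_N(E)$ be the supremum of $|E\cap B|/|E|$ over all boxes $B$ of degree at most $N$ with $|B|\le|E|$.

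\begin{cor}\label{refined}
For all Borel sets $E,F$ of finite positive measure,
\[
\cT(E,F)^{1+\eta}\le C\big(\Delta_N(E)\Delta_N(F)\big)^{1/A}|E|^{c_1}|F|^{c_2}.
\]
\end{cor}

\section{Some context}

Christ proposed in \cite[\S2.1]{QEx} that the Lebesgue bounds for a generalized Radon transform should be dictated by finitely many finite-parameter families of geometrically simple sets. He also observed that it was unclear how to find such families in general. Our results exhibit one finite-parameter family, independent of the operator, which accounts for \emph{every} quasi-extremal in the range \eqref{range}, up to the factor $\delta^\eta$.

Apart from \cite{QEx,St}, the inverse theorems closest to ours concern curves. Biswas used descriptions by paraballs for the moment curve and for a restricted X-ray transform \cite{Bi1,Bi2}. Christ, Dendrinos, Stovall and Street \cite{CDSS} obtained a description by Carnot--Carath\'eodory balls when the fibers of the $\pi_j$ are integral curves of vector fields which generate a nilpotent Lie algebra and have polynomial flows. Such descriptions have been used to prove strong type endpoint bounds \cite{CDSS} and the existence of extremals \cite{ChEx,Bi1,Bi2}.

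These results have no factor $\delta^\eta$ and identify the relevant sets explicitly, so they are not contained in ours. Their proofs use the method of refinements, together with Jacobian estimates adapted to the operators at hand. Already for the sphere, the admissible sets obey a constraint which is absent for the paraboloid \cite{St}. We make no attempt to decide which boxes are quasi-extremal, and this is what allows us to treat all operators at once. For the direct problem of proving bounds, see Tao and Wright \cite{TW} for curves and Gressman \cite{Gr1,Gr2} for higher dimensions.

The range \eqref{range} contains all $L^p\to L^{p'}$, $L^2\to L^q$ and $L^p\to L^2$ inequalities with $1<p<2<q<\infty$, and so the endpoint studied in \cite{QEx,St}. The restriction $p\le2\le q$ is needed only in Lemma \ref{symp}. We do not know whether the theorems hold for all $1<p<q<\infty$.

We now outline the proof and indicate the origin of its tools. By a selection in the spirit of the two-ends reduction of \cite{TW}, we may assume that the incidence set has no small subset which is nearly as extremal as the whole. Optimal transport then attaches an ellipsoid to each point of $E$ and of $F$. This use of transport comes from Barthe's proof of the Brascamp--Lieb inequality \cite{Ba}; it plays the part that Guth's visibility lemma \cite{Gu} plays in \cite{Zh,Gr2}. If $E$ or $F$ is sparse, the short axes of these ellipsoids must be aligned along the incidence set.

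The axes are only measurable. We therefore adjoin them as new variables and parametrize the result by the Yomdin--Gromov lemma (compare its use in \cite{KR}). On the enlarged space, symplectic reduction converts the alignment into a foliation. The idea that a destabilizing family of subspaces should lead to a foliation is borrowed from algebraic geometry \cite{Mi}. Finally, we partition the space of leaves by the method of Guth and Katz \cite{GK}, iterated at bounded degree as in \cite{ST}. One of the cells contradicts the initial selection. The argument can fail only if the sets concentrate in thinner boxes, and then we rescale and begin again.

\section{Basic pairs of sets}\label{sec:basic}

If $\Psi$ is a chart, then $\det D\Psi$ is a polynomial with polynomial reciprocal, and hence constant. We write $J(\Psi)=|\det D\Psi|$. A composition of charts is a chart, of degree at most the product of the degrees. Subdividing $Q^m$ cuts a box into any number $L^m$ of boxes of equal measure, without raising the degree.

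\begin{prop}
Theorems \ref{main} and \ref{small} are false for $\eta=0$.
\end{prop}

\begin{proof}
By subdivision it suffices to consider Theorem \ref{small}. For $x\in\R^2$ and $t\in\R$, let $\pi_1(x,t)=x-(t,e^t)$ and $\pi_2(x,t)=x$. The curve has nonvanishing curvature, so \eqref{H} holds for $(p,q)=(\frac32,3)$ \cite{Li}. Let $E$ be the disc of radius $r$ about $(0,-1)$, and let
\[
F=\{(t,e^t-1+s):|t|\le\tfrac14,\ |s|\le r\}.
\]
Then $\cT(E,F)\gtrsim r^2\gtrsim|E|^{2/3}|F|^{2/3}$ and $T\chi_E\lesssim r$. If we could take $\eta=0$, there would be boxes $\tilde F$ of bounded degree with $|\tilde F|\lesssim r\lesssim|F\cap\tilde F|$.

Each point of $\tilde F$ is within $O(r^{1/2})$ of the boundary of $\tilde F$. That boundary lies in $Z(P_r)$ for a polynomial $P_r$ of bounded degree, which we normalize to have largest coefficient $1$. Hence $|P_r(t,e^t-1)|\lesssim r^{1/2}$ on a subset of $[-\frac14,\frac14]$ of measure $\gtrsim1$. Letting $r\to0$ along a subsequence, we find a polynomial $P\ne0$ with $P(t,e^t-1)=0$ on a set of positive measure. This is impossible.
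\end{proof}

\section{Setup for the proof of the main theorem}\label{sec:setup}

Let $m_0=n+2n^2$. We fix $0<\gamma\le1$ and $\kappa>0$ so small that for all integers $0\le s,s_1,s_2\le m_0$,
\begin{align}
(1+\gamma)s\ge c_1s_1+c_2s_2\ &\implies\ s\ge c_1s_1+c_2s_2,\label{gamma}\\
s>c_1s_1+c_2s_2\ &\implies\ s\ge(c_1+\kappa)s_1+(c_2+\kappa)s_2.\label{kappa}
\end{align}
These constants depend only on $n,p,q$.

Let $\rho_j$ be smooth submersions from a neighborhood of $Q$ to $\R^{n_j}$, and let $\omega\subset\frac12Q$ be a compact set of positive measure. Write $\mu$ and $\nu_j$ for Lebesgue measure on $\omega$ and on $\rho_j(\omega)$, normalized to have mass one. We call $(\rho_1,\rho_2,\omega)$ a \emph{configuration of order $k$} if $\|\rho_j\|_{C^k}\le1$ for $j=1,2$ and
\begin{equation}\label{sat}
\mu(S)^{1+\gamma}\le2\,\nu_1(\rho_1(S))^{c_1}\,\nu_2(\rho_2(S))^{c_2}
\end{equation}
for all compact $S\subset\omega$. By inner regularity, \eqref{sat} then holds for all Borel $S\subset\omega$. (Continuous images of Borel sets are Lebesgue measurable.)

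The main work is to prove the following alternative: either a configuration satisfies a better inequality, or a substantial part of it lies in much thinner boxes.

\begin{prop}\label{alt}
For each $0<\eta<1$ there exist $k,N_0,M_0$, depending only on $n,p,q,\eta$, such that for every configuration of order $k$ and every $M\ge M_0$, one of the following holds.
\begin{enumerate}
\item[(a)] $|\omega|\le M^k|\rho_1(\omega)|^{c_1+\kappa}|\rho_2(\omega)|^{c_2+\kappa}$.
\item[(b)] There are charts $\Theta,\Theta_1,\Theta_2$ of degree at most $N_0$ such that $\Theta(Q)\subset Q$, $\|\Theta_j^{-1}\circ\rho_j\circ\Theta\|_{C^k}\le1$ for $j=1,2$, and
\[
\mu\big(\Theta(\tfrac12Q)\big)^2\,\big(J(\Theta)J(\Theta_1)J(\Theta_2)\big)^{-\eta}\ge M.
\]
\end{enumerate}
\end{prop}

The proof is by contradiction and ends in \S\ref{sec:endalt}. Fix an integer $L\ge(2m_0+3)/\eta$, and suppose that the proposition fails with $N_0=2L$. Then for each $k\ge2$ there are a configuration of order $k$ and a number $M=M_k$, as large as we please, for which both (a) and (b) fail. We take $M_k$ larger than $k$ and than the constants, depending on $k,n,L$, which arise when the chain and product rules are applied $k$ times in Lemma \ref{subm}.

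Until \S\ref{sec:conclusion}, all objects are sequences indexed by $k$. We suppress the index and pass freely to subsequences. Assertions are understood to hold for all large $k$, with implicit constants independent of $k$.

Set $h=M^{-k}$, and write $X\lessapprox Y$ if for each fixed $\theta>0$ we have $X\le h^{-\theta}Y$ for all large $k$. Then
\begin{equation}\label{standing}
h\to0,\qquad M\lessapprox1,\qquad|\omega|>h^{-1}|\rho_1(\omega)|^{c_1+\kappa}|\rho_2(\omega)|^{c_2+\kappa}.
\end{equation}
In Lemma \ref{param} we will increase $h$ while preserving \eqref{standing}. The symbol $\lessapprox$ always refers to the current $h$.

\section{The shape of the projections}

\subsection{Transport bound}
We use three facts about convex functions \cite{Br,Mc}.

First, a convex function $\varphi$ has a second order Taylor expansion almost everywhere. Second, the integral of $\det D^2\varphi$ over an open set is at most the measure of the set of subgradients at points of that set. Third, if $X\subset\R^m$ is compact and $|X|>0$, there is a convex $\varphi:\R^m\to\R$, with all subgradients in $[0,1]^m$, such that $\det D^2\varphi=|X|^{-1}$ almost everywhere on $X$. Its gradient is the Brenier map from normalized Lebesgue measure on $X$ to Lebesgue measure on $[0,1]^m$, and the equation is \cite[Theorem 4.4]{Mc}.

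\begin{lem}\label{transport}
There are Borel maps $e_j:\R^{n_j}\to O(n_j)$, with columns $e_{j,i}$, and a Borel set $\omega_0\subset\omega$ with $\mu(\omega_0)\ge\frac12$, having the following property. For $u\in\omega_0$, let
\[
\vartheta_{j,i}=D\rho_j(u)^Te_{j,i}(\rho_j(u)).
\]
Then there are numbers $\Lambda_{j,i}>0$, depending on $u$, such that
\begin{equation}\label{det}
\prod_{i=1}^{n_j}\Lambda_{j,i}=\frac1{|\rho_j(\omega)|},\qquad
\det\Big(I+\sum_{j,i}\Lambda_{j,i}\vartheta_{j,i}\vartheta_{j,i}^T\Big)\lesssim\frac1{|\omega|}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi_j$ be the convex function associated to $X=\rho_j(\omega)$. Let $e_{j,i}$ be a Borel choice of orthonormal eigenvectors of $D^2\varphi_j$, extended arbitrarily to the null set where this matrix is undefined. Let $\Lambda_{j,i}$ be the eigenvalues at $\rho_j(u)$.

For $a\in[0,1]^{n_j}$, the Hessian of $a\cdot\rho_j$ has norm at most $n^2$ on $Q$. Since $\varphi_j$ is a supremum of affine functions with such slopes $a$, the function
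\[
\varphi(u)=\varphi_1(\rho_1(u))+\varphi_2(\rho_2(u))+(n^2+\tfrac12)|u|^2
\]
is convex on $Q$. Its Lipschitz constant is bounded in terms of $n$, so $\int_Q\det D^2\varphi\lesssim1$.

The preimage of a null set under a submersion is null. We may therefore compose Taylor expansions at almost every $u$, which gives
\[
D^2\varphi\ge I+\sum_jD\rho_j^T\,(D^2\varphi_j\circ\rho_j)\,D\rho_j.
\]
The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Approximation by smooth maps}
The frames $e_j$ have no regularity. We treat them as additional variables, by setting
\[
G(u)=\big(u,e_1(\rho_1(u)),e_2(\rho_2(u))\big)\in K:=\tfrac12Q\times Q^{n_1^2}\times Q^{n_2^2}.
\]

We will use the Yomdin--Gromov lemma \cite{Gro,Bu} in the following form. A compact semialgebraic set $X\subset[0,1]^m$ of dimension less than $m$ is covered by the images of finitely many $C^i$ maps $[0,1]^{m-1}\to X$ whose derivatives of order at most $i$ are bounded by $1$. The number of maps is bounded in terms of $m$, $i$ and the complexity of $X$.

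\begin{lem}\label{param}
After passing to a subsequence and increasing $h$, with \eqref{standing} preserved, we can find an integer $m\le m_0$, a Borel set $\omega_1\subset\omega_0$, a Borel map $v:\omega_1\to[0,1]^m$ and a map $\Gamma:[0,1]^m\to K$ with the following properties.
\begin{enumerate}
\item[(i)] $\mu(\omega_1)\gtrapprox1$, and $G=\Gamma\circ v+O(h)$ on $\omega_1$.
\item[(ii)] For each fixed $i$, the map $\Gamma$ is $C^i$ with derivatives of order at most $i$ bounded by $O_i(1)$.
\item[(iii)] There is $\beta>0$ such that for each fixed $D$ and $0<t\le1$, and all large $k$,
\[
\mu\{u\in\omega_1:\dist(v(u),Z(P))\le h^t\}\le h^{\beta t}
\]
for all nonzero polynomials $P$ on $\R^m$ of degree at most $D$.
\end{enumerate}
\end{lem}

It is important that $\beta$ does not depend on $D$.

\begin{proof}
Properties (i) and (ii) hold with $\omega_1=\omega_0$ if $\Gamma$ is an affine parametrization of $K$. Property (iii) is trivial when $m=0$. So it suffices to show that if (i) and (ii) hold and (iii) fails, then (i) and (ii) can be achieved with $m-1$ in place of $m$.

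If (iii) fails, then for each integer $i\geq1$ there are $D_i$ and $t_i$ such that, for infinitely many $k$, the inequality fails with $\beta=1/i$ for some $P$. Let $X$ be the image of $Z(P)\cap[-1,2]^m$ under the nearest point projection onto $[0,1]^m$. Every point of the cube within $h^{t_i}$ of $Z(P)$ is within $h^{t_i}$ of $X$. Cover $X$ by the images of at most $C(m,i,D_i)$ maps of class $C^i$, as above.

Put $\tilde h=h^{t_i}\ge h$. Among the infinitely many $k$, choose $k=k_i>k_{i-1}$ so large that $\tilde h\le1/i$ and that $M$ and $C(m,i,D_i)$ are at most $\tilde h^{-1/i}$. For one of the covering maps $\psi$, the point $v(u)$ is within $\tilde h$ of the image of $\psi$ for all $u$ in a set $\tilde\omega_1\subset\omega_1$ with $\mu(\tilde\omega_1)\ge\tilde h^{2/i}$. Choose a Borel map $\tilde v$ on this set with $|v-\psi\circ\tilde v|\le2\tilde h$. Along the subsequence $(k_i)$, the objects $\tilde h$, $\tilde\omega_1$, $\tilde v$ and $\Gamma\circ\psi$ satisfy \eqref{standing}, (i) and (ii).
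\end{proof}

From now on $h$ is not changed. We write
\[
\Gamma=(z,\tilde e_1,\tilde e_2),\qquad x_j=\rho_j\circ z,\qquad X_j=(x_j,\tilde e_j).
\]
These are functions on $[0,1]^m$. Up to a small error, $X_j(v(u))$ depends only on $\rho_j(u)$:
\begin{equation}\label{factor}
X_j(v(u))=\big(\rho_j(u),e_j(\rho_j(u))\big)+O(h),\qquad u\in\omega_1.
\end{equation}

\subsection{A generic point}
Let $\cR$ be the $\mathbb Q$-algebra generated by all derivatives of the components of $\Gamma$ and of the maps $(\partial^\alpha\rho_j)\circ z$. Its elements are sequences of functions, defined and uniformly bounded for large $k$. We identify sequences which agree for large $k$. The algebra $\cR$ is countable and closed under differentiation.

\begin{lem}\label{point}
There is a point $u_0\in\omega_1$ such that $v_0=v(u_0)$ satisfies the following, for each rational $0<t\le1$ and each $f\in\cR$, when $k$ is large.
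\begin{enumerate}
\item[(i)] The set $S_t=\{u\in\omega_1:|v(u)-v_0|\le h^t\}$ has $\mu(S_t)\ge h^{t(m+1)}$.
\item[(ii)] If $|f(v_0)|\le h^t$, then $|\nabla f(v_0)|\le h^{t/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
There are countably many conditions, and $\mu(\omega_1)\gtrapprox1$. By a diagonal argument, it suffices to show that each condition fails only for a set of $u_0$ of measure $O(h^c)$, for some $c>0$.

For (i), cover $[0,1]^m$ by $O(h^{-tm})$ cubes of diameter at most $h^t$. If one of them contains a bad $v_0$, its preimage under $v$ has measure less than $h^{t(m+1)}$. So the bad set has measure $O(h^t)$.

For (ii), fix $D>2m/\beta$ and divide $[0,1]^m$ into $O(h^{-tm/D})$ cubes of side at most $h^{t/D}$. On each cube, a Taylor polynomial $P$ of $f$ of degree $D$ satisfies $|f-P|+|\nabla f-\nabla P|\lesssim h^t$. At a bad point $v_0$ of that cube, $|P(v_0)|\lesssim h^t$ and $|\nabla P(v_0)|\gtrsim h^{t/3}$. As $P$ has bounded coefficients, it changes sign within distance $h^{t/2}$ of $v_0$. By Lemma \ref{param}(iii), the bad set has measure $O(h^{\beta t/2-tm/D})$.
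\end{proof}

Pass to a subsequence along which $\log|f(v_0)|/\log h$ converges in $[0,\infty]$ for every $f\in\cR$. Then for each $f$, either $|f(v_0)|\gtrapprox1$, or $f(v_0)=O(h^c)$ for some $c>0$. The functions of the second kind form a prime ideal $\mathfrak p$, which is closed under differentiation by Lemma \ref{point}(ii). Hence the field of fractions $\K$ of $\cR/\mathfrak p$ has characteristic zero and carries commuting derivations $\partial_1,\dots,\partial_m$. We use the same letter for an element of $\cR$ and for its image in $\K$.

The Taylor series
\[
\hat f(y)=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}\,y^\alpha
\]
defines a ring homomorphism $\K\to\K[[y^1,\dots,y^m]]$, which carries $\partial_i$ to $\partial/\partial y^i$. A matrix of formal series has \emph{constant rank} $l$ if it has rank $l$ at $y=0$ and all its minors of size $l+1$ vanish. Thus the Taylor series of any matrix over $\K$ has constant rank.

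We will use the inverse function, constant rank and Frobenius theorems for formal series over a field of characteristic zero. The constant rank theorem is needed in the following form. If a formal map vanishes at $0$ and its Jacobian matrix has constant rank $l$, then all its components are formal functions of any $l$ components whose differentials are independent at $0$.

To return from formal identities to estimates, write each element of $\K$ as $f/g$ with $f,g\in\cR$ and $g\notin\mathfrak p$, and call the real sequence $f(v_0)/g(v_0)$ a \emph{realization} of it. Realizations are $\lessapprox1$ in absolute value, and those of nonzero elements are also $\gtrapprox1$. A polynomial identity over $\mathbb Q$ among finitely many elements of $\K$ holds among their realizations up to an error $O(h^c)$, for some $c>0$.

The \emph{realization of degree $N$} of a formal series is the real polynomial obtained by realizing its coefficients of degree at most $N$ and dropping the others. Zero coefficients are realized as $0$. Suppose we have an identity between compositions of Taylor series of elements of $\cR$ and other formal series. Replace the former by the functions themselves, the latter by their realizations of degree $N$, and $y$ by $v-v_0$. The difference of the two sides then has derivatives of order at most $N$ which are $O(h^c)$ at $v_0$, and derivatives of order $N+1$ which are $\lessapprox1$ on $[0,1]^m$. By Taylor's theorem, for every sufficiently small fixed $t>0$,
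\begin{equation}\label{transfer}
\text{the identity holds with an error $\lessapprox r^{N+1}$ for $|v-v_0|\le r:=h^t$.}
\end{equation}

\subsection{Thinner boxes}
This is the only place where we use the failure of (b).

\begin{lem}\label{subm}
Over $\K$, the matrix $Dz$ has rank $n$, and $Dx_j$ has rank $n_j$ for $j=1,2$.
\end{lem}

\begin{proof}
Let $z_0=z(v_0)\in\frac12Q$, and let $r=h^t$ with $t>0$ rational and sufficiently small. Note that $|u-z_0|\lesssim r$ for $u\in S_t$. If the lemma fails, we will find charts which satisfy the degree, inclusion and $C^k$ requirements of (b), and for which
\begin{equation}\label{thin}
S_t\subset\Theta(\tfrac12Q),\qquad J(\Theta)J(\Theta_1)J(\Theta_2)\le r^L.
\end{equation}
By Lemma \ref{point}(i), the quantity in (b) is then at least $r^{2m+2-\eta L}\ge r^{-1}\ge M$. This is a contradiction.

Suppose first that $Dz$ has rank less than $n$. After a permutation of coordinates, the constant rank theorem gives $\hat z^n-z^n=\mathbf g(\hat z'-z')$ for a formal series $\mathbf g$ with no constant term. Let $g$ be the realization of $\mathbf g$ of degree $2L$. By \eqref{transfer} and Lemma \ref{param}(i),
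\[
|u^n-z_0^n-g(u'-z_0')|\lessapprox r^{2L+1},\qquad u\in S_t.
\]
Let $\Theta_1,\Theta_2$ be the identity maps, and let
\[
\Theta(u)=z_0+\big(r^{1/2}u',\ g(r^{1/2}u')+r^Lu^n\big).
\]
Then \eqref{thin} holds. Also $\|\Theta-z_0\|_{C^k}\lessapprox r^{1/2}$, so $\Theta(Q)\subset Q$. The chain rule constants are at most $M\lessapprox1$, so $\|\rho_j\circ\Theta\|_{C^k}\le1$.

Now suppose that $Dz$ has rank $n$, but that $Dx_j$ has rank less than $n_j$ for some $j$. As before, we may assume that
\begin{equation}\label{rel}
\hat x_j^{n_j}-x_j^{n_j}=\mathbf g(\hat x_j'-x_j').
\end{equation}
By the chain rule, $\hat x_j=\boldsymbol\rho(\hat z-z)$, where $\boldsymbol\rho(\zeta)=\sum_\alpha((\partial^\alpha\rho_j)\circ z)\,\zeta^\alpha/\alpha!$. The formal map $\hat z-z$ has a right inverse, so \eqref{rel} also holds with $\boldsymbol\rho$ in place of $\hat x_j$.

Let $g$ be the realization of $\mathbf g$ of degree $2L$, let $x_0=\rho_j(z_0)$, and set
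\[
f=\rho_j^{n_j}-x_0^{n_j}-g(\rho_j'-x_0').
\]
The derivatives of $f$ of order at most $2L$ are $O(h^c)$ at $z_0$, and $\|f\|_{C^k}\lessapprox1$. Let
\[
\Theta(u)=z_0+r^{1/2}u,\qquad\Theta_j(x)=x_0+\big(x',\ g(x')+r^Lx^{n_j}\big),
\]
and let the remaining chart be the identity. Then $\Theta(Q)\subset Q$, and \eqref{thin} holds. Taylor's theorem gives $\|f\circ\Theta\|_{C^k}\lessapprox r^{L+1/2}$. Hence
\[
\Theta_j^{-1}\circ\rho_j\circ\Theta=\big(\rho_j'\circ\Theta-x_0',\ r^{-L}f\circ\Theta\big)
\]
has $C^k$ norm at most $1$. So does $\rho_{3-j}\circ\Theta$.
\end{proof}

\section{The position of the frames}

\subsection{Partitioning bound}
Let $m_j$ be the rank of $DX_j$ over $\K$. The next lemma concerns a formal foliation of codimension $s$ whose leaves have images of codimension $s_j$ in the image of $X_j$.

\begin{lem}\label{fol}
Let $\mathbf w\in\K[[y]]^s$ vanish at $0$ and have a Jacobian matrix of rank $s$ there. Suppose that for $j=1,2$, the Jacobian matrix of $(\hat X_j,\mathbf w)$ has constant rank $m_j+s-s_j$. Then
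\[
s\ge c_1s_1+c_2s_2.
\]
\end{lem}

We need two facts from incidence geometry. For any finite Borel measure on $\R^s$ and any $D\ge1$, there is a nonzero polynomial $P$ of degree at most $D$ such that each component of $\R^s\setminus Z(P)$ carries at most a fraction $O_s(D^{-s})$ of the mass. This is \cite[Theorem 4.1]{GK}; it is stated there for finite sets, and the proof by the ham sandwich theorem is the same for measures. Moreover, the complement of the zero set of a polynomial of degree at most $D$ on $\R^d$ has $O_d(D^d)$ components \cite[Theorem A.2]{ST}.

\begin{proof}
We have $0\le s_j\le s\le m$. If the conclusion fails, then $s\ge1$, and by \eqref{gamma},
\[
\Delta:=c_1s_1+c_2s_2-(1+\gamma)s>0.
\]
We will choose a large $N$, then a large $D$, and then a small rational $t>0$, all independent of $k$. Put $r=h^t$ and $\tau=r^N$. Let $w$ be the realization of $\mathbf w$ of degree $N$, evaluated at $v-v_0$. The map $u\mapsto w(v(u))$ has two properties on $S_t$.

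First, by the constant rank theorem, $\mathbf w$ is a formal function of $\hat X_j-X_j$ and of $s-s_j$ of its own components. By \eqref{transfer} and \eqref{factor}, for each $x\in\R^{n_j}$ there is therefore a polynomial map $g_{j,x}:\R^{s-s_j}\to\R^s$ of degree at most $N$ such that
\begin{equation}\label{fiber}
\dist\big(w(v(u)),\,g_{j,x}(\R^{s-s_j})\big)<\tau\qquad\text{for }u\in S_t\cap\rho_j^{-1}(x).
\end{equation}

Second, for every nonzero polynomial $P$ on $\R^s$ of degree at most $D$,
\begin{equation}\label{wall}
\mu\{u\in S_t:\dist(w(v(u)),Z(P))\le\tau\}\le\tau^{\beta/2}.
\end{equation}
Indeed, the coefficients of $w$ are $\lessapprox1$, and some $s\times s$ minor of $Dw$ is $\gtrapprox1$ for $|v-v_0|\le2r$. By the inverse function theorem, each $u$ in the set above has $v(u)$ within $\tau^{1/2}$ of $Z(P\circ w)$. Since $P\circ w$ is nonzero and has degree at most $ND$, Lemma \ref{param}(iii) gives \eqref{wall}.

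We now build a tree of subsets with root $S_t$. Given a node $S$, choose a partitioning polynomial $P$ of degree at most $D$ for the image of $\mu|_S$ under $w\circ v$. Discard the points $u\in S$ with $\dist(w(v(u)),Z(P))\le\tau$. Divide the remaining points into children, according to the component of $\R^s\setminus Z(P)$ which contains $w(v(u))$. For a constant $C_1\ge2$ depending only on $N$ and $n$, the following hold:
\begin{itemize}
\item $S$ has at most $C_1D^s$ children;
\item each child has measure at most $C_1D^{-s}\mu(S)$;
\item each fiber $\rho_j^{-1}(x)$ meets at most $C_1D^{s-s_j}$ children.
\end{itemize}
For the last assertion, note that if the fiber meets a child, then by \eqref{fiber} the image of $g_{j,x}$ meets the corresponding component. The number of such components is at most the number of components of $\R^{s-s_j}\setminus Z(P\circ g_{j,x})$.

Take $D\ge C_1$ with $D^{\Delta/2}\ge C_1^6$. Stop at the largest depth $i$ for which $D^{(s+1)i}\le\tau^{-\beta/4}$. At most $D^{(s+1)i}$ nodes have been divided, so by \eqref{wall} we have discarded a set of measure at most $\tau^{\beta/4}$. Let $\mu_*=\mu(S_t)\ge r^{m+1}$. If $N\beta>4(m+1)$, the nodes of depth $i$ have total measure at least $\mu_*/2$.

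Call a node of depth $i$ heavy if its measure is at least $\frac14\mu_*(C_1D^s)^{-i}$. The heavy nodes have total measure at least $\mu_*/4$, so there are at least $\frac14(D^s/C_1)^i$ of them. By the bound on fibers,
\[
\sum_{S\text{ heavy}}\nu_j(\rho_j(S))\le(C_1D^{s-s_j})^i.
\]
Hence some heavy node $S$ satisfies $\nu_j(\rho_j(S))\le12(C_1^2D^{-s_j})^i$ for both $j=1$ and $j=2$. Applying \eqref{sat} to this node gives
\[
D^{i\Delta/2}\le(D^\Delta C_1^{-6})^i\lesssim\mu_*^{-2}\le r^{-2(m+1)}.
\]
By the choice of $i$, the left side is $\gtrsim r^{-N\beta\Delta/(8(s+1))}$. Since $r\to0$, this is a contradiction once $N\beta\Delta>16(s+1)(m+1)$.
\end{proof}

\subsection{Symplectic reduction}
We use the usual calculus of vector fields and differential forms in $m$ variables, with coefficients in $\K$. Define the one-forms
\[
\theta_{j,i}=\sum_{l=1}^{n_j}\tilde e_{j,i}^{\,l}\,dx_j^l,\qquad1\le i\le n_j.
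\]
Since $\det\tilde e_j(v_0)=\pm1+O(h)$, Lemma \ref{subm} shows that for each $j$ these forms are linearly independent over $\K$.

A subset of the $\theta_{j,i}$ need not define a foliation, so Lemma \ref{fol} does not apply to it directly. We show that the same inequality holds nonetheless, and that it is strict.

\begin{lem}\label{symp}
Let $I_j\subset\{1,\dots,n_j\}$ have $a_j$ elements, with $a_1+a_2>0$. Then the span over $\K$ of the forms $\theta_{j,i}$, $i\in I_j$, $j=1,2$, has dimension strictly greater than $c_1a_1+c_2a_2$.
\end{lem}

\begin{proof}
Let $\cA_j$ be the span of $\{\theta_{j,i}:i\in I_j\}$. Let $\cN=\cA_1\cap\cA_2$, $\ell=\dim\cN$, and $b_j=1-c_j>0$. If the lemma fails, then
\begin{equation}\label{bad}
\ell\ge b_1a_1+b_2a_2>0.
\end{equation}

\emph{Step 1: a closed two-form.}
Choose a basis $\xi_1,\dots,\xi_\ell$ of $\cN$, and adjoin new variables $\lambda_1,\dots,\lambda_\ell$. We now work in $m+\ell$ variables over $\K(\lambda)$, extending scalars in $\cA_j$ and $\cN$. Set
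\[
\xi=\sum_i\lambda_i\xi_i,\qquad\sigma=d\xi,
\]
and let $R$ be the rank of $\sigma$. Let $\cF_j$ be the space of vector fields annihilated by the differentials of all components of $X_j$. Define
\[
\cI_j=\{\iota_Y\sigma:Y\in\cF_j\},\qquad d_j=\dim\cI_j.
\]

For $Y\in\cF_j$, the definition of $\theta_{j,i}$ gives
\begin{equation}\label{basic}
\iota_Y\theta_{j,i}=0,\qquad\iota_Yd\theta_{j,i}=0.
\end{equation}
Writing $\xi=\sum_{i\in I_j}\phi_i\theta_{j,i}$, we obtain $\iota_Y\sigma=\sum_i(Y\phi_i)\theta_{j,i}\in\cA_j$. Moreover, $\partial/\partial\lambda_i\in\cF_j$, and its contraction with $\sigma$ is $\xi_i$. Hence
\begin{equation}\label{nest}
\cN\subset\cI_j\subset\cA_j,\qquad\ell\le d_j\le a_j.
\end{equation}
Since $\cA_j$ annihilates $\cF_j$, the form $\sigma$ vanishes on $\cF_j\times\cF_j$. The image of $\cF_j$ modulo $\ker\sigma$ is thus a $d_j$-dimensional isotropic subspace of an $R$-dimensional symplectic space. Therefore
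\begin{equation}\label{iso}
R\ge2d_j.
\end{equation}

\emph{Step 2: its characteristic foliation.}
We claim that
\begin{equation}\label{char}
R-\ell\ge c_1(R-d_1)+c_2(R-d_2).
\end{equation}
The coefficients of $\sigma$ lie in $\K[\lambda]$, and $\cF_j$ has a basis with coefficients in $\K$. Choose $\lambda_*\in\mathbb Q^\ell$ at which the map $Y\mapsto\iota_Y\sigma$ and its restrictions to $\cF_1,\cF_2$ still have ranks $R,d_1,d_2$. Substitute $\lambda=\lambda_*+\zeta$ and take Taylor series. We obtain a closed formal two-form in $(y,\zeta)$ for which these three ranks are constant.

The kernel of a closed two-form is closed under brackets. By the Frobenius theorem, it is the kernel of $dW$ for a formal submersion $W$ with $R$ components and $W(0)=0$. On the kernel of $d\hat X_j$, the map $dW$ has constant rank $d_j$. So the Jacobian matrix of $(\hat X_j,W)$ has constant rank $m_j+d_j$.

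The $\xi_i$ are independent, so $\partial W/\partial\zeta$ has rank $\ell$ at $0$. After reordering, $W=(W',W'')$, where $W''$ has $\ell$ components and $(y,W'')$ is a formal coordinate system. In these coordinates, the Jacobian matrices of $W'$ and of $(\hat X_j,W')$ with respect to $y$ have constant ranks $R-\ell$ and $m_j+d_j-\ell$. This remains true when we set $W''=0$. Lemma \ref{fol} thus applies to $\mathbf w=W'|_{W''=0}$, with $s=R-\ell$ and $s_j=R-d_j$. This proves \eqref{char}.

We may rewrite \eqref{char} as
\[
\ell\le b_1d_1+b_2d_2-\sum_{j=1}^2(c_j-\tfrac12)(R-2d_j).
\]
By \eqref{range}, both $c_j$ are at least $\frac12$ and one of them is larger. The roles of the two indices are symmetric, so we may assume that $c_2>\frac12$. Comparing with \eqref{bad}, \eqref{nest} and \eqref{iso}, we conclude that
\begin{equation}\label{equal}
\ell=b_1a_1+b_2a_2,\qquad\cI_1=\cA_1,\qquad\cI_2=\cA_2,\qquad R=2a_2.
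\end{equation}

\emph{Step 3: the case of equality.}
The space $\ker\sigma+\cF_2$ has codimension $R-d_2=a_2$ and is annihilated by $\cI_2=\cA_2$. It is therefore the whole annihilator of $\cA_2$.

Let $\theta=\theta_{2,i}$ with $i\in I_2$. If $Y,Y'\in\ker\sigma$, then $d\theta(Y,Y')=-\theta([Y,Y'])=0$. Together with \eqref{basic}, this shows that $d\theta$ vanishes on the annihilator of $\cA_2$. In other words, $\cA_2$ is integrable. The forms $\theta_{2,i}$ do not involve $\lambda$, so the Frobenius theorem gives a formal submersion $\mathbf w\in\K[[y]]^{a_2}$ whose differentials span the same module as the Taylor series of the forms in $\cA_2$.

Lemma \ref{fol} applies to this $\mathbf w$, with $s=s_2=a_2$ and with $s_1$ equal to the dimension of the subspace of $\cA_2$ which annihilates $\cF_1$. It gives
\begin{equation}\label{onesided}
b_2a_2\ge c_1s_1.
\end{equation}

Since $\cN$ annihilates $\cF_1$, we have $s_1\ge\ell$. Since $\cA_2=\cI_2$, the number $a_2-s_1$ is the rank of $\sigma$ as a pairing of $\cF_1$ with $\cF_2$. This rank is also the dimension of the restriction of $\cI_1$ to $\cF_2$. As $\cN\subset\cI_1$ annihilates $\cF_2$, it follows that
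\begin{equation}\label{pair}
a_2-s_1\le a_1-\ell.
\end{equation}

By \eqref{equal} and \eqref{onesided}, $\ell\ge b_1a_1+c_1s_1$. The right side is a convex combination, with positive weights, of two numbers which are at least $\ell$. Hence $a_1=s_1=\ell$, and then $a_2=\ell$ by \eqref{pair}. Now \eqref{equal} says that $\ell=(b_1+b_2)\ell$. This is impossible, because $\ell>0$ and $b_1+b_2<1$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Combining the transport and partitioning bounds}\label{sec:endalt}
We first complete the proof of Proposition \ref{alt}. Take the numbers $\Lambda_{j,i}$ and vectors $\vartheta_{j,i}$ of Lemma \ref{transport} at the point $u_0$.

List the pairs $(j,i)$ with $\Lambda_{j,i}>1$ in order of decreasing $\Lambda_{j,i}$. Let $B$ be the set of those for which $\theta_{j,i}$ is not in the $\K$-span of the forms listed before it. For each $a\ge0$, the members of $B$ with $\log\Lambda_{j,i}>a$ index a basis for the span of all the $\theta_{j,i}$ with $\log\Lambda_{j,i}>a$. By Lemma \ref{symp} and \eqref{kappa},
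\[
\#\{(j,i)\in B:\log\Lambda_{j,i}>a\}\ge\sum_{j=1}^2(c_j+\kappa)\,\#\{i:\log\Lambda_{j,i}>a\}.
\]
Integrating over $a\ge0$ and using \eqref{det}, we obtain
\[
\prod_{(j,i)\in B}\Lambda_{j,i}\ge\prod_{j=1}^2|\rho_j(\omega)|^{-(c_j+\kappa)}.
\]

We may assume that $B$ does not depend on $k$. The forms indexed by $B$ are independent over $\K$, so their wedge product has size $\gtrapprox1$ at $v_0$. Now $\theta_{j,i}(v_0)=Dz(v_0)^T\vartheta_{j,i}+O(h)$, and $Dz$ is bounded. Hence $|\bigwedge_B\vartheta_{j,i}|\gtrapprox1$. By \eqref{det} and the Cauchy--Binet formula,
\[
\frac1{|\omega|}\gtrsim\Big|\bigwedge_{(j,i)\in B}\vartheta_{j,i}\Big|^2\prod_{(j,i)\in B}\Lambda_{j,i}\gtrapprox\prod_{j=1}^2|\rho_j(\omega)|^{-(c_j+\kappa)}.
\]
This contradicts \eqref{standing}, and Proposition \ref{alt} is proved. \qed

\subsection{Conclusion of proof}\label{sec:conclusion}
We now drop the conventions about sequences. It suffices to prove Theorem \ref{main} for $\eta\le\gamma/8$, with $\delta^\eta$ replaced by $\delta^{A\eta}$. Take $k,N_0,M_0$ from Proposition \ref{alt}, and set
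\[
\Omega=\tfrac12Q\cap\pi_1^{-1}(E)\cap\pi_2^{-1}(F),\qquad|\Omega|=\delta\le1,\qquad M=\delta^{-\eta/k}.
\]
We have $|E|,|F|\gtrsim\delta$. If $\eps\le\delta$, or if $\delta$ is bounded below, we may take $\tilde E,\tilde F$ to be fixed cubes containing $\pi_1(Q),\pi_2(Q)$. So assume that $\delta\le\eps$, and that $\delta$ is small enough for what follows. In particular, $M\ge M_0$.

A \emph{state} consists of charts $\Phi,\Psi_1,\Psi_2$ and a compact set $\Omega'\subset\Omega\cap\Phi(\frac12Q)$ of positive measure, such that $\Phi(Q)\subset Q$ and the maps
\[
\rho_j=\Psi_j^{-1}\circ\pi_j\circ\Phi
\]
satisfy $\|\rho_j\|_{C^k}\le1$. In particular, $\pi_j(\Phi(Q))\subset\Psi_j(Q^{n_j})$. Write $J=J(\Phi)$ and $J_j=J(\Psi_j)$. The \emph{value} of the state is
\[
V=\frac{|\Omega'|^{1+\gamma}}{|\pi_1(\Omega')|^{c_1}|\pi_2(\Omega')|^{c_2}}\,(JJ_1J_2)^{-\eta}.
\]
Each of $J,J_1,J_2$ is $\gtrsim|\Omega'|$. So \eqref{H}, with $\theta=\eta$, gives
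\begin{equation}\label{upper}
V\lesssim|\Omega'|^{\gamma-4\eta}\le1.
\end{equation}

We begin with $\Phi$ the identity, $\Psi_j$ a large fixed dilation, and $|\Omega'|\ge\delta/2$. For this state,
\begin{equation}\label{lower}
V\gtrsim\eps\delta^\gamma\ge\delta^2.
\end{equation}

Given a state, replace $\Omega'$ by a compact subset whose value is at least the current value and at least half the supremum over all compact subsets. Because charts have constant Jacobians, $\omega=\Phi^{-1}(\Omega')$ then satisfies \eqref{sat}. So $(\rho_1,\rho_2,\omega)$ is a configuration of order $k$. If alternative (a) holds, we stop. Otherwise (b) holds, and we repeat the procedure with the state
\[
\Phi\circ\Theta,\qquad\Psi_1\circ\Theta_1,\qquad\Psi_2\circ\Theta_2,\qquad\Omega'\cap\Phi(\Theta(\tfrac12Q)).
\]
Since $\gamma\le1$, its value is at least $MV$.

By \eqref{upper} and \eqref{lower}, we stop after at most $3k/\eta$ repetitions if $\delta$ is small. The final charts thus have degree at most $N=N_0^{\lceil3k/\eta\rceil}$, and the final state satisfies \eqref{lower} and (a). Let
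\[
\tilde E=\Psi_1(Q^{n_1}),\qquad\tilde F=\Psi_2(Q^{n_2}).
\]
From \eqref{upper}, \eqref{lower} and $\eta\le\gamma/8$,
\[
\cT(E\cap\tilde E,F\cap\tilde F)\ge|\Omega'|\gtrsim\eps^{2/\gamma}\delta^{1+8\eta/\gamma}.
\]
This is the first conclusion. Since $\eps\geq\delta$, it also shows that $J,J_1,J_2\gtrsim\delta^{4/\gamma}$.

It remains to bound the measures of the boxes. Applying \eqref{H} to $\Phi(Q)$ gives $J^{1+\eta}\lesssim J_1^{c_1}J_2^{c_2}$. Using \eqref{lower}, then $|\Omega'|\le\delta$, and then (a), we find that
\begin{align*}
\eps&\lesssim(JJ_1J_2)^{-\eta}\,\frac{J}{J_1^{c_1}J_2^{c_2}}\,\frac{|\omega|}{|\rho_1(\omega)|^{c_1}|\rho_2(\omega)|^{c_2}}\\
&\lesssim\delta^{-17\eta/\gamma}\big(|\rho_1(\omega)|\,|\rho_2(\omega)|\big)^\kappa.
\end{align*}
Both $|\rho_j(\omega)|$ are at most $2^n$, so both are $\gtrsim(\eps\delta^{17\eta/\gamma})^{1/\kappa}$. Finally,
\[
|\tilde E|=2^{n_1}J_1=2^{n_1}\frac{|\pi_1(\Omega')|}{|\rho_1(\omega)|}\lesssim\eps^{-1/\kappa}\delta^{-17\eta/(\gamma\kappa)}|E|,
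\]
and likewise for $\tilde F$. This proves Theorem \ref{main}. \qed

\section{Proofs of Theorems \ref{small} and \ref{fns} and Corollary \ref{refined}}

In each of these proofs we may increase $A$ and replace $\eta$ by a fixed multiple of itself. We assume that $\eta\le1$.

\begin{proof}[Proof of Theorem \ref{small}]
Take the boxes from Theorem \ref{main}, and let $L=\lceil C\eps^{-A}\delta^{-\eta}\rceil$. Cut them into $L^{n_1}$ and $L^{n_2}$ boxes of equal measure. The pieces have measure at most $|E|$ and $|F|$, respectively. One pair of pieces accounts for a fraction at least $L^{-2n}$ of $\cT(E\cap\tilde E,F\cap\tilde F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fns}]
Normalize so that $\|f\|_p=\|g\|_{q'}=1$. The integrals of $f\circ\pi_1$ and $g\circ\pi_2$ over $Q$ are $O(1)$. So for a small constant $c$, the region where $f\circ\pi_1<c\eps$ or $g\circ\pi_2<c\eps$ contributes at most $\eps/2$ to $\langle Tf,g\rangle$. Let $E_a=\{2^a\le f<2^{a+1}\}$ and $F_b=\{2^b\le g<2^{b+1}\}$. Then
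\[
\sum_{2^a,2^b\gtrsim\eps}2^{a+b}\,\cT(E_a,F_b)\gtrsim\eps.
\]
The weights $\min(2^a,2^{-\eta a})$ are summable over $a\in\mathbb Z$. On the range of the sum they are $\gtrsim\eps2^{-\eta a_+}$, where $a_+=\max(a,0)$. Hence for some $a,b$, the number $\delta=\cT(E_a,F_b)$ satisfies
\[
2^{a+b}\delta\gtrsim\eps^32^{-\eta(a_++b_+)}\gtrsim\eps^3\delta^{2\eta}.
\]
In the last step we used $\delta\lesssim\min(1,|E_a|,|F_b|)\le2^{-\max(a_+,b_+)}$.

Since $2^{a+b}|E_a|^{c_1}|F_b|^{c_2}\le1$, the pair $(E_a,F_b)$ is $c\eps^3\delta^{2\eta}$-quasi-extremal. We apply Theorem \ref{small} to it, and take $s=2^a$ and $t=2^b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{refined}]
We may assume that $\delta=\cT(E,F)>0$. Set
\[
X=|E|^{c_1}|F|^{c_2},\qquad Y=\Delta_N(E)\Delta_N(F)\le1,\qquad\eps=\min(1,\delta/X).
\]
Take the boxes from Theorem \ref{small}, and apply \eqref{H} to compact subsets of the incidence set of $E\cap\tilde E$ and $F\cap\tilde F$. This gives
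\[
\eps^{2A}\delta^{1+3\eta}\le(\eps^A\delta^{1+\eta})^{1+\eta}\lesssim Y^{1/2}X.
\]
Whether $\eps=1$ or $\eps=\delta/X$, it follows that $\delta^{1+3\eta}\lesssim Y^{1/(4A+2)}X$.
\end{proof}

\end{document}
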